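\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[textwidth=6.0in,textheight=9in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\def\re{\operatorname{Re}}

\begin{document}

\title{\large\textbf{A short proof that two boundary fluxes determine the
order and the source in a fractional diffusion equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Li and Zhang proved that, for a fractional diffusion equation on
the unit disc, the flux at two boundary points determines both the order
$\alpha\in(1/2,1)$ and a source that is piecewise constant in time. We give
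a short proof, valid for all $\alpha\in(0,1)$. It rests on one observation:
the measured resolvent of the Laplacian is unbounded on the slit plane, but
becomes bounded when its variable is raised to a power less than one.
No adjoint system, Mittag-Leffler function or continuation in time is used.
\end{abstract}

\section{Introduction}

\subsection{Mathematical statement}
This article concerns the recovery of the order and the source in the model
\begin{equation}\label{eq-ibvp}
\left\{
\begin{alignedat}{2}
\partial_t^\alpha u-\Delta u&=F(x,t):=\sum\nolimits_{k=1}^K
p_k(x)\chi_{[c_{k-1},c_k)}(t), &\quad&(x,t)\in\Omega\times(0,\infty),\\
u(x,0)&=0, &&x\in\Omega,\\
u(x,t)&=0, &&(x,t)\in\partial\Omega\times(0,\infty),
\end{alignedat}
\right.
\end{equation}
posed on the unit disc $\Omega\subset\mathbb R^2$. The number $K$ of steps
may be infinite. The time derivative, of order $\alpha\in(0,1)$, is that of
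Djrbashyan and Caputo:
$$
\partial_t^\alpha\psi=I^{1-\alpha}\psi',\qquad
I^\beta\psi(t)=\frac1{\Gamma(\beta)}\int_0^t(t-\tau)^{\beta-1}\psi(\tau)\,d\tau,
\quad\beta>0.
$$
We write $\partial_\nu$ for the outward normal derivative on $\partial\Omega$.

\begin{prob}\label{prob}
For two points $z_1,z_2\in\partial\Omega$, do the fluxes
$\partial_\nu u(z_1,t)$ and $\partial_\nu u(z_2,t)$, $t>0$, determine
$\alpha$, $K$, the profiles $p_k$ and the switching times $c_k$?
\end{prob}

\subsection{Background and literature}
Equation \eqref{eq-ibvp} models subdiffusion \cite{MK}; for its forward
theory see \cite{SY}. The recovery of a source on the disc from two fluxes
goes back to Hettlich and Rundell \cite{HR}. Rundell and Zhang \cite{RZ}
treated heat sources $p(x)q(t)$ with an unknown step function $q$, and Li and
Zhang \cite{LZ} solved Problem \ref{prob} for $1/2<\alpha<1$. Later,
\cite{LZZ} adapted this method to parabolic equations on general domains,
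with data on an open part of the boundary. Recently Cheng, Jin, Kian and Li
\cite{CJKL} recovered separated sources from two fluxes at a sequence of
times. There the order is known, so Problem \ref{prob} is not covered.

The only solution of Problem \ref{prob} that we know of is the one in
\cite{LZ}, which passes through fifteen lemmas. An adjoint system is used to
expand the data in Mittag-Leffler functions, and Bessel identities and Weyl's
law give convergence. To isolate one step of the source, the argument takes a
Laplace transform, applies Liouville's theorem, returns to the time variable
for an analytic continuation, and transforms again. It then examines the poles
$\lambda^{1/\alpha}e^{i\pi/\alpha}$, with $\lambda$ an eigenvalue. These must
lie on the sheet $0\le\arg s<2\pi$, which is why $\alpha>1/2$ is assumed.

We keep three ideas from \cite{RZ,LZ}: looking at the earliest exponential in
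the Laplace transform, detecting a profile by a pole, and the determinant in
Lemma \ref{lem-eigen}. As in \cite{CJKL}, the flux is read off through an
embedding into $C^1(\overline\Omega)$. Describing solutions by the resolvent
is standard, see for instance \cite{KSY}, and Lemma \ref{lem-decay} is
classical. Our contribution is to notice that the elementary dichotomy of
Lemma \ref{lem-dichotomy} serves to separate all the steps, to identify the
order and to identify the source.

\subsection{Main result and outline}
Let $A=-\Delta$ with the Dirichlet condition. The hypotheses on the source
are those of \cite{LZ}.

\begin{assumption}\label{condition}
\hfill
\begin{itemize}
\item[(a)] $K\in\mathbb N^+\cup\{\infty\}$, $c_0\ge0$, and for some $\eta>0$
all the gaps satisfy $c_k-c_{k-1}\ge\eta$.
\item[(b)] For some $\gamma>0$, every $p_k$ lies in $\mathcal D(A^\gamma)$
and $F\in L^1(0,\infty;\mathcal D(A^\gamma))$.
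\item[(c)] In $L^2(\Omega)$, no $p_k$ is zero and no two consecutive $p_k$
are equal.
\end{itemize}
\end{assumption}

The following is \cite[Theorem 1.1]{LZ}, with the range of the orders
enlarged from $(1/2,1)$ to $(0,1)$.

\begin{theorem}\label{thm}
Let $z_\ell=(\cos\theta_\ell,\sin\theta_\ell)$, $\ell=1,2$, where
\begin{equation}\label{condi-z}
\theta_1-\theta_2\notin\pi\mathbb Q.
\end{equation}
Let $u$ and $\tilde u$ solve \eqref{eq-ibvp} for
$(\alpha,K,\{c_k\},\{p_k\})$ and
$(\tilde\alpha,\tilde K,\{\tilde c_k\},\{\tilde p_k\})$, where
$\alpha,\tilde\alpha\in(0,1)$ and both sources satisfy Assumption
\ref{condition}. If
$$
\partial_\nu u(z_\ell,t)=\partial_\nu\tilde u(z_\ell,t)
\quad\text{for a.e. }t>0,\ \ell=1,2,
$$
then $\alpha=\tilde\alpha$, $K=\tilde K$, and $c_k=\tilde c_k$,
$p_k=\tilde p_k$ for all $k$.
\end{theorem}

Section 2 treats the eigenfunctions and the forward problem. It quotes three
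classical results: the Sobolev embedding of $\mathcal D(A^{1+\gamma})$,
Siegel's theorem on Bessel zeros and the Paley--Wiener theorem. Section 3
proves Theorem \ref{thm}, and Section 4 comments on data given for a finite
time. No result of \cite{LZ} is assumed.

\section{Preliminaries}

\subsection{Dirichlet eigensystem and boundary flux}
All function spaces are complex. Let
$0<\lambda_1<\lambda_2<\cdots\to\infty$ be the distinct eigenvalues of $A$,
and let $P_j$ be the orthogonal projections onto the eigenspaces. The Hilbert
space $\mathcal D(A^\rho)$ consists of the $f\in L^2(\Omega)$ with finite norm
$(\sum_j\lambda_j^{2\rho}\|P_jf\|_{L^2(\Omega)}^2)^{1/2}$. Fix $\gamma>0$
small enough for both sources, and put
$$
X=\mathcal D(A^\gamma),\qquad Y=\mathcal D(A^{1+\gamma}).
$$
Elliptic regularity, interpolation and Sobolev's theorem
\cite[Chapters 1--2]{LM} give the continuous embeddings
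$Y\subset H^{2+2\gamma}(\Omega)\subset C^1(\overline\Omega)$. Hence the
measurement
$$
B:Y\to\mathbb C^2,\qquad Bv=\big(\partial_\nu v(z_1),\partial_\nu v(z_2)\big),
$$
is a bounded operator. From now on \eqref{condi-z} is assumed.

\begin{lem}\label{lem-eigen}
$B$ is injective on each eigenspace of $A$.
\end{lem}
\begin{proof}
By separation of variables, the eigenspace of $\lambda$ is spanned by the
functions $J_m(\sqrt\lambda\,r)e^{\pm im\theta}$, where $m\ge0$ is an integer
with $J_m(\sqrt\lambda)=0$. Siegel's theorem states that Bessel functions
$J_m$ of distinct nonnegative integer orders share no positive zero
(\cite{Siegel}, \cite[\S15.28]{Watson}). So only one $m$ occurs, and each $v$
in the eigenspace satisfies, for some $a,b\in\mathbb C$,
$$
v=J_m(\sqrt\lambda\,r)(ae^{im\theta}+be^{-im\theta}),\qquad
\partial_\nu v(z_\ell)=\sqrt\lambda\,J_m'(\sqrt\lambda)
(ae^{im\theta_\ell}+be^{-im\theta_\ell}).
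$$
Here $J_m'(\sqrt\lambda)\ne0$, because a nonzero solution of Bessel's
equation has no double zero in $(0,\infty)$. Thus $Bv=0$ means
$ae^{im\theta_\ell}+be^{-im\theta_\ell}=0$ for $\ell=1,2$. If $m=0$, this says
that $v=0$. If $m\ge1$, the system has determinant
$2i\sin(m(\theta_1-\theta_2))\ne0$, so $a=b=0$.
\end{proof}

\begin{remark}
Siegel's theorem is also quoted in \cite{LZ}, and it cannot be avoided.
An eigenspace of dimension at least three would contain a real $v\ne0$ with
$Bv=0$, and the sources $\pm v\chi_{[0,1)}$ would both produce zero data.
\end{remark}

\subsection{Resolvent and regularity of the solution}
Let $\Lambda=\mathbb C\setminus(-\infty,0]$. Arguments and powers on
$\Lambda$ take their principal values. For $\lambda>0$ and
$w=|w|e^{i\phi}\in\Lambda$,
$$
|\lambda+w|\ge\re\big(e^{-i\phi/2}(\lambda+w)\big)
=(\lambda+|w|)\cos(\phi/2)\ge\lambda\cos(\phi/2).
$$
Therefore the resolvent $(A+w)^{-1}f=\sum_j(\lambda_j+w)^{-1}P_jf$ satisfies
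\begin{equation}\label{resolvent}
\|(A+w)^{-1}f\|_Y\le\frac{\|f\|_X}{\cos(\frac12\arg w)},\qquad w\in\Lambda.
\end{equation}
By the Neumann series, $(A+w)^{-1}:X\to Y$ is holomorphic in $w\in\Lambda$.

By a solution of \eqref{eq-ibvp} we mean a function
$u\in L^2_{\rm loc}([0,\infty);L^2(\Omega))$ that satisfies the integrated
equation on each eigenspace:
\begin{equation}\label{weak}
P_ju=I^\alpha(P_jF-\lambda_jP_ju),\qquad j\ge1.
\end{equation}
This includes the weak solution of \cite{SY}, which is the one used in
\cite{LZ}. We write $\widehat\psi(s)=\int_0^\infty e^{-st}\psi(t)\,dt$. For a
Hilbert space $H$, the Paley--Wiener theorem \cite[\S1.8]{ABHN} states that
$\psi\mapsto\widehat\psi$ is a bijection from $L^2(0,\infty;H)$ onto the
holomorphic functions $G:\{\re s>0\}\to H$ with
$\sup_{\sigma>0}\int_{\mathbb R}\|G(\sigma+i\tau)\|_H^2\,d\tau<\infty$.

\begin{lem}\label{lem-forward}
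For $F\in L^2(0,\infty;X)$, equation \eqref{eq-ibvp} has exactly one
solution. It belongs to $L^2(0,\infty;Y)$, and
$\widehat u(s)=(A+s^\alpha)^{-1}\widehat F(s)$ for $\re s>0$.
\end{lem}
\begin{proof}
By \eqref{resolvent}, $\|(A+s^\alpha)^{-1}\widehat F(s)\|_Y\le
\sqrt2\,\|\widehat F(s)\|_X$ for $\re s>0$. So the Paley--Wiener theorem
provides $u\in L^2(0,\infty;Y)$ with the stated transform. Then
$\widehat u=s^{-\alpha}(\widehat F-A\widehat u)$, that is,
$u=I^\alpha(F-Au)$, which gives \eqref{weak}. The difference $v$ of two
solutions satisfies $P_jv=(-\lambda_j)^nI^{n\alpha}P_jv$ for all $n$. On
$L^2(0,T)$ the operator $\lambda_j^nI^{n\alpha}$ has norm at most
$(\lambda_jT^\alpha)^n/\Gamma(n\alpha+1)\to0$, so $v=0$.
\end{proof}

\section{Uniqueness theorem}

\subsection{Measurement representation}
For $f\in X$ define
$$
R_f(w)=B(A+w)^{-1}f\in\mathbb C^2,\qquad w\in\Lambda.
$$
This function is holomorphic in $w$ and linear in $f$.

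Assumption \ref{condition} gives $\eta\|p_k\|_X\le\|F\|_{L^1(0,\infty;X)}$.
So $F$ is bounded as well as integrable, and Lemma \ref{lem-forward} applies.
Let $0=t_0<t_1<\cdots\to\infty$ be any sequence containing all the $c_k$, and
let $f_k\in X$ be the value of $F$ on $[t_{k-1},t_k)$. For $s>0$ we have
$s\widehat F(s)=\sum_k(e^{-t_{k-1}s}-e^{-t_ks})f_k$, with absolute
convergence in $X$. Applying the bounded operator $B(A+s^\alpha)^{-1}$, we get
\begin{equation}\label{data}
s\,\widehat{Bu}(s)=\sum_{k=1}^\infty(e^{-t_{k-1}s}-e^{-t_ks})\,
R_{f_k}(s^\alpha),\qquad s>0.
\end{equation}

\subsection{Auxiliary results}

\begin{lem}\label{lem-dichotomy}
Let $f\in X$.
\begin{itemize}
\item[(a)] If $0<\beta<1$, then
$|R_f(s^\beta)|\le\|B\|\,\|f\|_X/\cos(\beta\pi/2)$ for all $s\in\Lambda$.
\item[(b)] If $f\ne0$, then $R_f$ is unbounded on $\Lambda$.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) follows from \eqref{resolvent}, since $|\arg s^\beta|<\beta\pi$.
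For (b), choose $j$ with $P_jf\ne0$. For $\delta>0$,
$$
R_f(-\lambda_j+i\delta)=\frac{BP_jf}{i\delta}
+B\sum_{n\ne j}\frac{P_nf}{\lambda_n-\lambda_j+i\delta}.
$$
The sum has norm in $Y$ at most
$\|f\|_X\sup_{n\ne j}\lambda_n/|\lambda_n-\lambda_j|<\infty$, while
$BP_jf\ne0$ by Lemma \ref{lem-eigen}. Now let $\delta\to0$.
\end{proof}

The second lemma is a case of the classical theorem on the logarithmic
integral of a bounded holomorphic function \cite[Chapter 15]{Rudin}.
We include the usual proof.

\begin{lem}\label{lem-decay}
Let $h:\Lambda\to\mathbb C$ be bounded and holomorphic. If there are
$C,\epsilon>0$ such that $|h(s)|\le Ce^{-\epsilon s}$ for all $s>0$, then
$h\equiv0$.
\end{lem}
\begin{proof}
After scaling, $|h|\le1$ and $C=1$. Suppose $h\not\equiv0$. The map
$\zeta\mapsto i\frac{1-\zeta}{1+\zeta}$ sends the unit disc onto the upper
half-plane, and $e^{i\phi}$ to $\tan(\phi/2)$. By Jensen's formula for
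$g(\zeta)=h\big(i\frac{1-\zeta}{1+\zeta}\big)$, the integral
$$
\int_{-\pi}^{\pi}-\log|g(re^{i\phi})|\,d\phi
$$
is finite and nonincreasing in $r\in(0,1)$. The integrand is nonnegative, and
for $0<\phi<\pi$ its limit as $r\to1$ is at least $\epsilon\tan(\phi/2)$.
Fatou's lemma gives $\int_0^\pi\tan(\phi/2)\,d\phi<\infty$, which is false.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}
\begin{proof}
List the points $c_k$, the points $\tilde c_k$ and the nonnegative integers
in one sequence $0=t_0<t_1<\cdots\to\infty$, as Assumption
\ref{condition}\,(a) allows. Let $f_k$ and $\tilde f_k$ be the values of the
two sources $F$ and $\tilde F$ on $[t_{k-1},t_k)$, and set
$$
h_k(s)=R_{f_k}(s^\alpha)-R_{\tilde f_k}(s^{\tilde\alpha}),\qquad s\in\Lambda.
$$
These functions are holomorphic. Since the sources are bounded in $X$, Lemma
\ref{lem-dichotomy}\,(a) gives $|h_k|\le M$ on $\Lambda$, with $M$ independent
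of $k$. By \eqref{data} and $Bu=B\tilde u$,
\begin{equation}\label{sum}
\sum_{k=1}^\infty(e^{-t_{k-1}s}-e^{-t_ks})\,h_k(s)=0,\qquad s>0.
\end{equation}

\emph{Step 1: every $h_k$ vanishes.} Otherwise, let $k$ be the first index
with $h_k\not\equiv0$. Then \eqref{sum} gives, for $s>0$,
$$
e^{-t_{k-1}s}|h_k(s)|\le Me^{-t_ks}+M\sum_{n>k}(e^{-t_{n-1}s}-e^{-t_ns})
=2Me^{-t_ks}.
$$
By Lemma \ref{lem-decay} with $\epsilon=t_k-t_{k-1}$, both components of
$h_k$ vanish, a contradiction.

\emph{Step 2: the order.} By symmetry we may assume
$\beta:=\tilde\alpha/\alpha\le1$. Taking $s=w^{1/\alpha}$ in $h_k(s)=0$, we
obtain
\begin{equation}\label{key}
R_{f_k}(w)=R_{\tilde f_k}(w^\beta)
\end{equation}
for $w>0$, and hence for all $w\in\Lambda$ by the identity theorem. Choose
$k$ with $f_k=p_1\ne0$. By Lemma \ref{lem-dichotomy}, the left side of
\eqref{key} is unbounded on $\Lambda$, whereas the right side would be bounded
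if $\beta<1$. Thus $\beta=1$, that is, $\alpha=\tilde\alpha$.

\emph{Step 3: the source.} Now \eqref{key} reads $R_{f_k-\tilde f_k}\equiv0$
for every $k$. By Lemma \ref{lem-dichotomy}\,(b), $f_k=\tilde f_k$, so
$F=\tilde F$. Extend $F$ by zero to $t<0$. By Assumption
\ref{condition}\,(c), its jump points are exactly the $c_k$, and
$p_k=F(\cdot,c_{k-1})$. The same holds for $\tilde F$. Hence $K=\tilde K$, and
$c_k=\tilde c_k$, $p_k=\tilde p_k$ for all $k$.
\end{proof}

\section{Concluding remark}
The disc entered the proof only through the boundedness of $B$ and Lemma
\ref{lem-eigen}. So the argument applies to any positive definite
self-adjoint operator with compact resolvent, and to any bounded measurement
$B:Y\to\mathbb C^N$ that is injective on each eigenspace.

It also handles data on a finite interval. Suppose that the fluxes agree only
on $(0,T)$, where $T>\max\{c_0,\tilde c_0\}$. By the Cauchy--Schwarz
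inequality, the sum in \eqref{sum} then has modulus at most
$C\sqrt s\,e^{-Ts}$. If $t_k<T$, this is at most $C_ke^{-t_ks}$ for all
$s>0$, so Step 1 still gives $h_k\equiv0$ for these $k$. Since any point
$T'<T$ may be added to the mesh, Steps 2 and 3 give $\alpha=\tilde\alpha$ and
$F=\tilde F$ on $[0,T)$.

\end{document}
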